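# Pruning fronts for dispersing billiards and the convergence of finite grammars

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Hansen conjectured in 1993 that the forbidden orbits of a dispersing billiard are exactly those cut off by monotone pruning fronts in a well ordered symbol plane. We prove this for all compact dispersing tables with bounded free flights, open or closed, without symmetry or separation conditions and with corners and cusps allowed. When the entropy $h$ is positive, the finite grammars of order $k$ read off from the fronts converge exponentially in entropy, and the undercounting grammar has error $O(e^{-(h-\varepsilon)k})$. For any number of equal disks on a circle we find the exact separation at which pruning begins.

## 1 Introduction

Our goal is to decide which symbol sequences belong to orbits of a dispersing billiard, and to measure how well finite lists of forbidden words approximate the answer. Both questions come up as soon as one sums over periodic orbits among obstacles that shadow one another.

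For a unimodal map the first question is answered by comparing a sequence and its shifts with one kneading sequence [2]. Cvitanović, Gunaratne and Procaccia [3] proposed a two dimensional version. The past and the future of an orbit become the coordinates of a symbol plane, and the kneading sequence becomes a monotone curve, the pruning front. A sequence should then be forbidden exactly when one of its shifts lies beyond the front. This has been proved for Lozi maps [4] and for certain sets of Hénon parameters [5, 6].

### 1.1 Pruning in billiard systems

If the convex hull of any two obstacles misses all the others, every sequence of obstacles without immediate repetition is realized [7, 8]. Hansen [1] studied symmetric systems of disks that violate this no-eclipse condition. He introduced well ordered symbols and computed monotone fronts from the tangent orbits. He conjectured that these fronts account for all pruning by the walls, and he proposed overcounting and undercounting grammars, leaving their convergence open. His thesis [9] also considers corner orbits, and [10] finds similar fronts numerically for the cardioid.

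For finite horizon Sinai billiards there is now a theory of entropy and its maximizing measure [11, 12], but it does not describe which sequences occur. We know of no earlier proof of Hansen's conjecture. We establish three results.

1. The fronts formed by tangent orbits and corner orbits determine all admissible sequences, in a general dispersing table (Theorem 1).
2. Both kinds of finite grammar converge exponentially in entropy. No transitivity or genericity is assumed (Theorem 2).
3. For $N$ unit disks on a circle, pruning begins at a single separation $r_N\sim N/\pi$, asymptotically half of what the no-eclipse condition requires (Theorem 3).

The alternating order of the symbols, the fronts and the grammars are Hansen's ideas. Unfolding a billiard into a nonpositively curved space is due to Burago, Ferleger and Kononenko [13]. Finamore and Leguil [14] use the doubled table for Sinai billiards, and the cyclic order at infinity is used for polygons in [15]. The effect of forbidden words on entropy is studied in [16, 17], starting from a shift of finite type or a full shift.

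## 2 Covering alphabet for a general table

### 2.1 Tables and their unfolding

A *table* $Q$ is a compact, connected, oriented flat surface with piecewise smooth boundary, in which straight segments have length at most some $R$. A boundary component may be an *exit*, a smooth strictly convex curve where the particle leaves the system. Every other component consists of finitely many *walls*, smooth curves of nonzero curvature that bulge into $Q$. Walls may meet at *corners* of interior angle $0\le\theta<\pi$. We assume that there are at least two walls.

Examples are any finite family of disjoint, positively curved convex obstacles enclosed by a large circular exit, the region enclosed by touching or overlapping disks, and finite horizon Sinai billiards.

Let $\tilde Q$ be the universal cover. The lifts of walls and exits are its *sides*, and the lifts of walls are again called walls. Each is a compact arc or a full line. Topologically $\tilde Q$ is a closed disk with a closed set of boundary points removed, so the sides are cyclically ordered. We orient them with $\tilde Q$ on the right and call this direction *forward*. We need two facts.

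- **(F1)** Only the trivial deck transformation preserves two different walls.
- **(F2)** If a deck transformation $g$ translates a wall $\ell$ forward and $m\neq\ell$ is a side, then $g^jm$ tends in the cyclic order to the forward end of $\ell$ as $j\to\infty$, and to the backward end as $j\to-\infty$.

These are standard when $Q$ has negative Euler characteristic. An annulus cannot have two closed walls, by Gauss–Bonnet, and the remaining cases are immediate.

In its path metric $\tilde Q$ is a CAT(0) space. Indeed, closed planar Jordan regions are CAT(0) [18], and the Cartan–Hadamard theorem [19, II.4.1] applies. The walls are geodesics because they are dispersing.

Glue a new copy of $\tilde Q$ to each wall, by the identity on that wall, and repeat at every wall that is still free. The result is a space $X$ made of a tree of *chambers*. Gluing CAT(0) spaces along complete convex subsets preserves the CAT(0) property [19, II.11.1], so $X$ is CAT(0). Hence [19, II.1–2]:

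- two points are joined by a unique geodesic $[x,y]$;
- local geodesics are geodesics;
- the distance between two unit speed geodesics is a convex function of time.

In particular, walls and subtrees of chambers are convex.

Geodesics consist of straight segments and arcs of walls. Such a path is a geodesic exactly when its angle at every junction is at least $\pi$. At an interior point of a wall this means elastic reflection or tangency. At a corner the chambers form an infinite fan, through which the angle is measured. Thus geodesics can branch only at tangencies and corners.

An *orbit* is a geodesic line that contains no arc of a wall and has angle exactly $\pi$ at each corner it passes. Folded back to $Q$, the orbits are the billiard trajectories that never leave the table. At a corner they follow the usual limiting rule, passing the vertex on either side.

### 2.2 Well ordered symbols

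A *code* is a sequence $(\ell_t)_{t\in\mathbb Z}$ of walls of $\tilde Q$ with $\ell_t\ne\ell_{t+1}$, taken up to deck transformations. It lists the walls hit and records how the path winds around the obstacles. It determines a chain of chambers $C_t$, with $C_{t-1}$ and $C_t$ glued along a copy of $\ell_t$, which we also denote by $\ell_t$.

A geodesic line $\Gamma$ *follows* the code if $\Gamma(T_t)\in\ell_t$ for nondecreasing times $T_t$ that tend to $\pm\infty$ as $t\to\pm\infty$. The code is *admissible* if an orbit follows it. A tangency may thus be recorded as a bounce or omitted.

A code is *stuck* if it begins or ends with an infinite alternation of two walls that share a corner. Such walls stay in a bounded part of $X$, so a stuck code is not admissible. On the other hand, a sufficiently small set in $\tilde Q$ meets at most two walls, and two only if they share a corner. So a path that visits the walls of a code which is not stuck has infinite length in both directions.

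Fix a wall $\ell$ and go forward from it around the boundary of $\tilde Q$. Call one side *larger* than another, as seen from $\ell$, if it is met earlier.

An *itinerary* from $\ell$ is a sequence $\eta=(\eta_1,\eta_2,\dots)$ of sides with $\eta_{i}\ne\eta_{i-1}$, where $\eta_0=\ell$. It is either an infinite sequence of walls, or a finite one followed by an exit. Let $E(\ell)$ be the set of itineraries. If two of them first differ at index $i$, compare their $i$-th sides as seen from the preceding wall, and reverse the result when $i$ is even. This orders $E(\ell)$ linearly. The *symbol plane* of $\ell$ is $E(\ell)\times E(\ell)$.

The order has a geometric meaning. Starting on either side of $\ell$, an itinerary selects a chain of chambers. Let $Y$ be a finite subtree of chambers with $\ell$ on its boundary. It is again a disk with boundary points removed, and each of its other boundary sides is labelled by the word that leads to it from $\ell$. Crossing a wall reverses orientation. Therefore, going forward from $\ell$ around $Y$, we meet these sides in decreasing order.

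### 2.3 Singular rays

From an interior point $q$ of $\ell$, start straight rays tangent to $\ell$ in the forward and backward directions, and continue them by reflection. Denote their itineraries by $\kappa^+(q)$ and $\kappa^-(q)$.

Let $v$ be an end of $\ell$ at a corner of angle $\theta>0$. For $0<\alpha<\pi$ with $\alpha\notin\theta\mathbb Z$, start a ray from $v$ at angle $\alpha$ to $\ell$, measured through the fan. Its itinerary $\kappa_v(\alpha)$ begins with the $\lfloor\alpha/\theta\rfloor$ walls of the fan that lie between $\ell$ and the ray.

We use only *regular* rays, which after their start meet neither a tangency nor a corner. Rays that reach an exit are kept.

In each of these three families, all but countably many rays are regular. To see this, note that two rays of one family can be regarded as distinct geodesics from one point, by extending one of them along $\ell$ if necessary. By uniqueness of geodesics they cannot reach the same corner of $X$. Nor can they touch the same wall in the same direction, since both could then be continued along it to a common point.

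The next lemma translates the order of itineraries into geometry.

**Lemma 1.** *Let $\kappa$ be the itinerary of a regular ray starting at $p\in\ell$. Let $\eta\in E(\ell)$, suppose that $\eta_1\dots\eta_n$ is not an initial word of $\kappa$, and let $y\ne p$ lie on the $n$-th side of the chain of $\eta$.*

*(a) If $\kappa=\kappa^+(p)$, then $\eta>\kappa$ if and only if $[p,y]$ begins with a forward arc of $\ell$.*

*(b) If $\kappa=\kappa^-(p)$, then $\eta<\kappa$ if and only if $[p,y]$ begins with a backward arc of $\ell$.*

*(c) If $\kappa=\kappa_p(\alpha)$ and $p$ is the forward end of $\ell$, then $\eta>\kappa$ if and only if $[p,y]$ makes an angle greater than $\alpha$ with $\ell$. At the backward end the same holds with $\eta<\kappa$.*

*Proof.* Take the ray on the same side of $\ell$ as the chain of $\eta$. Let $\tau$ be an initial piece of it, of positive length, that ends on a side reached after $\kappa$ has departed from $\eta$. Let $Y$ be the union of the chambers of the two chains, up to this side and up to the side $\eta_n$.

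By regularity, $\tau$ meets $\partial Y$ only at its endpoints, so it divides $Y$ into two parts. By Section 2.2, the point $y$ lies in the forward part if $\eta>\kappa$, and in the backward part if $\eta<\kappa$.

The geodesic $[p,y]$ lies in $Y$ and meets $\tau$ in a connected set. It cannot share an initial segment with $\tau$, because it could never branch off a regular ray and $y\notin\tau$. Hence $[p,y]\setminus\{p\}$ lies in the same part as $y$.

In case (a) the forward part is, near $p$, the horn between $\tau$ and $\ell$. The only geodesic from $p$ that starts in this horn is the arc of $\ell$. Case (b) is symmetric. In case (c) the two parts contain the directions on the two sides of $\alpha$. ∎

If $q<q'$, the arc of $\ell$ from $q$ to $q'$ followed by the forward ray at $q'$ is a geodesic. So Lemma 1 gives $\kappa^+(q)\le\kappa^+(q')$. Likewise $\kappa^-$ is nondecreasing and $\kappa_v$ is monotone. We also need a strict form.

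**Lemma 2.** *Two different regular rays of one family cannot have the same infinite itinerary, unless it ends with an infinite alternation at a corner.*

*Proof.* Suppose they do, and regard them as distinct geodesics from one point.

Up to deck transformations, only finitely many pairs of walls $m\neq m'$ come within distance $R$ of each other. For each pair, the points of $m$ within distance $R$ of $m'$ form a bounded set. Otherwise translation along $m$ would produce a nontrivial deck transformation preserving both walls, against (F1).

The two rays therefore cross their $n$-th wall at a uniformly bounded distance from each other, at times tending to infinity. The distance between the rays is thus a convex function that vanishes at time $0$ and is bounded along a sequence of times tending to infinity. It vanishes identically, a contradiction. ∎

## 3 Pruning

The *tangent front* of a wall $\ell$ consists of the points $(\kappa^-(q),\kappa^+(q))$ and their transposes. The *corner front* at an end $v$ consists of the points $(\kappa_v(\alpha),\kappa_v(\pi-\alpha))$. By Section 2.3 each branch of these fronts is monotone.

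The *primary pruned regions* are the unions of the open quadrants beyond the fronts. The region $G(\ell)$ consists of the pairs $(\xi,\eta)$ such that

$$\xi<\kappa^-(q)\quad\text{and}\quad\eta>\kappa^+(q)\qquad\text{for some }q,$$

together with their transposes. The region $V(\ell)$ consists of the pairs such that

$$\xi>\kappa_v(\alpha)\quad\text{and}\quad\eta>\kappa_v(\pi-\alpha)\qquad\text{for some }\alpha,$$

where $v$ is the forward end, together with the pairs satisfying the reversed inequalities at the backward end. A missing end or a cusp contributes nothing.

A code is *pruned at time $t$* if one of the following holds:

1. the pair $\big((\ell_{t-1},\ell_{t-2},\dots),(\ell_{t+1},\ell_{t+2},\dots)\big)$ lies in $G(\ell_t)\cup V(\ell_t)$;
2. the pair $\big((\ell_t,\ell_{t-1},\dots),(\ell_{t+1},\ell_{t+2},\dots)\big)$ lies in $G(m)$ for some wall $m\ne\ell_t,\ell_{t+1}$.

The two occurrences of $G$ are the two mechanisms of [1], bouncing from the wrong side of a wall and passing through a wall. The region $V$ is the exact restriction imposed by corners. No other mechanism exists.

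**Theorem 1.** *A code is admissible if and only if it is not stuck and is not pruned at any time.*

*Proof.* *Step 1: a pruned code is not admissible.* Suppose the code is pruned at time $t$ through $G(m)$, where possibly $m=\ell_t$, and let $q\in m$ be the point in the definition. For large $n$ take any points $y^\pm\in\ell_{t\pm n}$. By Lemma 1, the geodesics $[q,y^-]$ and $[q,y^+]$ begin along $m$ in opposite directions. Their union is a local geodesic, so it equals $[y^-,y^+]$. Thus every geodesic line following the code contains an arc of $m$.

If the code is pruned through $V(\ell_t)$, take $y^\pm$ far out on a line following it. Then $[v,y^-]$ and $[v,y^+]$ lie on opposite sides of $\ell_t$ and make angles greater than $\alpha$ and $\pi-\alpha$ with it. Again their union is $[y^-,y^+]$, and its angle at $v$ exceeds $\pi$. In neither case is the line an orbit.

*Step 2: a code that is not stuck is followed by a geodesic line.* Choose $y_n\in\ell_n$ for all $n$, and put $\Gamma_n=[y_{-n},y_n]$. This geodesic visits the intermediate walls in order, say at points $p_t^n\in\ell_t$. We claim that $p^n_t$ stays in a compact set for fixed $t$.

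Only the case where $\ell_t$ is a full line needs proof. By (F2) there is a point $q$ such that the first side of $\kappa^-(q)$ is larger than both $\ell_{t-1}$ and $\ell_{t+1}$. By Lemma 1(b), both geodesics $[q,y_{\pm n}]$ begin backward along $\ell_t$ when $n>|t|$. So for $q'>q$, both geodesics $[q',y_{\pm n}]$ begin with the arc from $q'$ to $q$, and $q'$ cannot lie on $\Gamma_n$. The bound at the other end is symmetric.

Along a diagonal subsequence, $p_t^n\to p_t$ for every $t$. Additivity of distances along $\Gamma_n$ passes to the limit, so the segments $[p_t,p_{t+1}]$ form a geodesic. It is infinite in both directions because the code is not stuck.

*Step 3: if a geodesic line $\Gamma$ follows a code and is not an orbit, the code is pruned.* Suppose first that $\Gamma$ contains an arc of a wall $m$. Since $\Gamma$ lies in the chain, $m$ is either some $\ell_t$ or another wall of some $C_t$. Let $(\xi,\eta)$ be the corresponding pair in condition 1 or 2.

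From any $q$ inside the arc, the two halves of $\Gamma$ begin along $m$ in opposite directions. After transposing if necessary, Lemma 1 gives

$$\xi\le\kappa^-(q),\qquad \eta\ge\kappa^+(q)$$

for all but countably many such $q$. By Lemma 2, each inequality is an equality for at most one $q$. Hence $(\xi,\eta)\in G(m)$.

Otherwise $\Gamma$ has angle greater than $\pi$ at a corner $v$. This corner is not a cusp, where all angles vanish. Since $\theta<\pi$, some wall of the fan lies strictly between the two directions of $\Gamma$, and it must be one of the $\ell_t$. The two halves of $\Gamma$ make angles $\alpha^\pm>0$ with it, and $\alpha^-+\alpha^+>\pi$. There is an open interval of $\alpha\in(0,\pi)$ with $\alpha<\alpha^-$ and $\pi-\alpha<\alpha^+$. Lemmas 1(c) and 2 now place the pair of condition 1 in $V(\ell_t)$.

Step 1 proves necessity, and Steps 2 and 3 prove sufficiency. ∎

### 3.1 Finite grammars

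Let the *letter* $w_t$ be the triple $(\ell_{t-1},\ell_t,\ell_{t+1})$ up to deck transformations. By (F1) the letters determine the code. Three consecutive walls of an admissible code meet a set of diameter $2R$, so only finitely many letters occur in admissible codes. Fix any finite alphabet containing them. The codes written in it form a shift of finite type $\Sigma_0$.

Let $D\subset\Sigma_0$ be the set of codes pruned at time $0$. It is open, since a strict inequality between itineraries is decided by finitely many sides. The codes with no shift in $D$ form a subshift $\Sigma$, whose topological entropy we denote by $h$.

By Theorem 1, $\Sigma$ consists of the admissible codes and possibly some stuck ones. Stuck codes carry only periodic ergodic measures. By the variational principle, $h$ is therefore the growth rate of the number of words realized by orbits.

*Site* $t$ is the position between $w_t$ and $w_{t+1}$. Its *window of radius $j$* is the word $w_{t-j+1}\dots w_{t+j}$. Shifted to site $0$, a window defines a cylinder in $\Sigma_0$. We call the window *safe* if this cylinder misses $D$, *forbidden* if it lies in $D$, and *undecided* otherwise. Shrinking an undecided window leaves it undecided.

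The two grammars of order $k$ are the following shifts of finite type:

- the *overcounting* grammar $\Sigma_k^+$ allows no forbidden window of radius $k$;
- the *undercounting* grammar $\Sigma_k^-$ allows only safe windows of radius $k$.

Denote their entropies by $h_k^\pm$. We have $\Sigma_k^-\subset\Sigma\subset\Sigma_k^+$. The $\Sigma_k^+$ decrease to $\Sigma$, so $h_k^+\to h$.

To get rates we use the fact that a monotone front crosses few rectangles of a grid.

**Lemma 3.** *For any set $\mathcal L$ of words of length $j$, at most $8|\mathcal L|$ undecided windows of radius $j$ have both halves in $\mathcal L$.*

*Proof.* Fix the pair $(\ell_0,\ell_1)$, and use as coordinates $(\ell_{-1},\ell_{-2},\dots)\in E(\ell_0)$ and $(\ell_2,\ell_3,\dots)\in E(\ell_1)$. Prefixing a fixed wall to an itinerary reverses the order. So in these coordinates $D$ is a union of products of two half-lines. Grouping these by direction writes $D$ as a union of four sets $D_i$, each stable under moving toward one corner of the plane.

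The possible left halves $U\subset\mathcal L$ and right halves $U'\subset\mathcal L$ define an ordered grid of rectangles. An undecided rectangle meets some $D_i$ without lying in it. If a rectangle meets $D_i$, all later rectangles on its diagonal toward the corner of $D_i$ lie in $D_i$. So each $D_i$ accounts for at most one undecided rectangle per diagonal, and for at most $|U|+|U'|$ in all. Now sum over $i$ and over the pairs $(\ell_0,\ell_1)$. ∎

**Theorem 2.** *Suppose that $h>0$. There is $\beta>0$ such that, for every $\varepsilon>0$, as $k\to\infty$,*

$$0\le h-h_k^-=O\big(e^{-(h-\varepsilon)k}\big),\qquad 0\le h_k^+-h=O\big(e^{-\beta k}\big).$$

*Proof.* Fix $0<\varepsilon<h/12$. It suffices to prove the first estimate with $12\varepsilon$ in place of $\varepsilon$. Put

$$z_0=e^{-h},\qquad z_1=e^{-3h/4-3\varepsilon}>z_0 .$$

Choose $k_0$ so that $\Sigma_*=\Sigma^+_{k_0}$ has entropy less than $h+\varepsilon$. Then $\Sigma_*$ has at most $K_0e^{(h+\varepsilon)n}$ words of length $n$, for some $K_0\geq1$. Let $L\ge k_0$ be large and let $k\ge L$. Call a window *long* if it is undecided and has radius at least $L$. Constants $K$ below do not depend on $k$ or $n$.

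*Step 1: counting.* The number of words of $\Sigma_*$ of length $n$ that contain disjoint long windows of total length at least $m>0$ is at most

$$K e^{(h+3\varepsilon)n-hm/2}.\tag{1}$$

Indeed, there are at most $n/2L$ such windows. For large $L$, their endpoints can be chosen in at most $e^{\varepsilon n}$ ways. By Lemma 3, a window of length $2j$ can be filled in at most $8K_0e^{(h+\varepsilon)j}$ ways. A gap of length $g$ can be filled in at most $K_0e^{(h+\varepsilon)g}$ ways. This gives (1) once $(8K_0^2)^{1/2L}\le e^\varepsilon$.

Suppose a word is covered by long windows contained in it. In a minimal cover, ordered from left to right, the odd windows are disjoint and so are the even ones. One of the two families covers at least half of the word. By (1), there are at most $Kz_1^{-n}$ covered words of length $n$.

*Step 2: blocks.* In a sequence of $\Sigma_k^+$, consider the sites whose window of radius $L$ is not safe. Attach to each its largest undecided window of radius at most $k$. If this radius is less than $k$, the next larger window is safe. A site is a *cut* if no attached window contains both letters adjacent to it.

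The piece between two consecutive cuts, with $L$ extra letters on each side, is an instance of the following notion. A *$k$-block of length $n$* is a word $w_{1-L}\dots w_{n+L}$ of $\Sigma_*$ with two properties.

- Each site $1,\dots,n$ has either a safe window of radius $L$, or a long window of radius $j\le k$ contained in $w_1\dots w_n$. In the second case, if $j<k$, its window of radius $j+1$ is safe.
- Each site $1,\dots,n-1$ has both adjacent letters in one of these long windows.

The block is *clean* if $j=k$ does not occur. Its initial and final *states* are its first and last $2L$ letters.

Let $M_k(z)$ be the matrix, indexed by states, whose entries sum $z^{\text{length}}$ over the $k$-blocks joining two states. Its size $d$ is independent of $k$. Define $B_k(z)$ in the same way from the clean blocks. The matrices $B_k(z)$ increase with $k$ to a limit $B(z)$. Blocks of length greater than one are covered by long windows, so all these series converge for $0<z<z_1$.

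Every block counted in $B-B_k$ or in $M_k-B_k$ contains an undecided window of radius $k$. Applying (1) with $m=\max(n/2,2k)$ bounds the entries of both differences by

$$\delta_k(z)=K\sum_{n\ge2k}z^n e^{(h+3\varepsilon)n-h\max(n/4,\,k)} .$$

This tends to zero for $z<z_1$. Splitting the sum at $n=4k$ gives

$$\delta_k:=\delta_k(z_0)=O\big(e^{-(h-12\varepsilon)k}\big).\tag{2}$$

*Step 3: spectral radius and entropy.* Write $\rho$ for the spectral radius. For $0<z<z_1$ we claim that

$$\rho(B_k(z))\ge1\ \Longrightarrow\ h_k^-\ge-\log z,\tag{3}$$

$$\rho(M_k(z))<1\ \Longrightarrow\ h_k^+\le-\log z.\tag{4}$$

A closed path of clean blocks glues to a periodic sequence in which every site has a safe window of radius at most $k$. This sequence lies in $\Sigma_k^-$. Its attached windows are those of the blocks, so its cuts are exactly the ends of the blocks. Different closed paths from one state therefore give different words. If $\rho(B_k(z))\ge1$, some diagonal entry of $\sum_jB_k(z)^j$ is infinite. The generating function of the words of $\Sigma_k^-$ then diverges at $z$, which proves (3).

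For (4), extend a word of $\Sigma_k^+$ to a sequence and divide it at the cuts. We obtain a path of $k$-blocks and at most two end pieces without interior cuts. An end piece of length $n\ge2$ lies in a covered word of length at most $n+4k$. So the number of such pieces is at most $z_1^{-n}$ times a constant depending on $k$. If $\rho(M_k(z))<1$, the generating function of the words of $\Sigma_k^+$ converges at $z$, which proves (4).

*Step 4: perturbation.* We have $\rho(B(z_0))=1$. If it were larger, (3) with $z$ slightly below $z_0$ would give $h_k^->h$ for large $k$. If it were smaller, (4) with $z$ slightly above $z_0$ would give $h_k^+<h$.

Take an irreducible diagonal submatrix of $B(z_0)$ with spectral radius $1$, and a positive eigenvector $u$ of it. The corresponding submatrix of $B_k(z_0)$ maps $u$ to a vector at least $(1-K\delta_k)u$. Hence $\rho(B_k(z_0))\ge1-K\delta_k$. Every block has positive length, so $B_k(z)\ge(z/z_0)B_k(z_0)$ for $z\ge z_0$. For large $k$, (3) then gives

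$$h_k^-\ge h+\log(1-K\delta_k).$$

On bounded sets of $d\times d$ matrices, the spectrum is Hölder continuous with exponent $1/d$ [20, VIII.1]. Hence $\rho(M_k(z_0))\le1+K\delta_k^{1/d}$. Also $M_k(z)\le(z/z_0)M_k(z_0)$ for $z\le z_0$. So (4) gives

$$h_k^+\le h+\log\big(1+K\delta_k^{1/d}\big).$$

Both estimates now follow from (2). ∎

### 3.2 Onset of pruning for $N$ disks on a circle

Place $N\ge3$ unit disks, numbered anticlockwise, at the vertices of a regular polygon of side $r>2$. We call the system *complete* if every bi-infinite sequence of disks without immediate repetition is realized by an orbit.

The threshold for completeness is determined by a problem involving only two disks. For $\omega\in[0,\pi/2]$ consider sequences $\phi_t\in[0,\pi/2]$ satisfying

$$\phi_0=\omega,\qquad \phi_t=\tfrac12(A_{t-1}+A_t)\quad(t\ge1),\qquad A_t=\arcsin\frac{\sin\phi_t+\sin\phi_{t+1}}r .\tag{5}$$

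Write $S=\sin\phi_t+\sin\phi_{t+1}$ and $C=\cos\phi_t+\cos\phi_{t+1}$, so that $S^2+C^2\le4$. The two partial derivatives of $A_t$ are nonnegative, and their sum is $C/\sqrt{r^2-S^2}\le2/r$. So the right side of (5) is an order preserving contraction in the supremum norm. There is a unique solution, continuous in $(\omega,r)$ and nonincreasing in $r$. Let $a(r)$ be the value of $A_0$ for $\omega=\pi/2$.

**Theorem 3.** *For every $N\ge3$, the equation $a(r)=\pi/N$ has exactly one root $r_N>2$. The system is complete if and only if $r\ge r_N$. Moreover,*

$$\frac1{\sin(\pi/N)}<r_N\le1+\frac1{\sin(\pi/N)} .$$

*Proof.* *Step 1: reduction to one code.* Let $P$ be the polygon with the open disks removed. Suppose a particle is beyond the line of an edge and is not moving toward it. Each further reflection increases its velocity away from that line, so it escapes. Together with time reversal, this shows that orbits stay in $P$.

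Since $P$ is simply connected, we may fix one lift of it and identify sequences of disks with codes in its $N$ walls. On these codes the order of Section 2.2 is that of the coordinates $\gamma,\delta$ of [1].

The copies of $P$ along the chain of such a code form a connected, locally convex subset of $X$, which is therefore convex. If the code is pruned through $G(m)$, apply Step 1 of Theorem 1 with $y^\pm$ in this subset. It shows that $m$ is one of the $N$ walls, say wall $j$.

The smallest and largest itineraries from $j$ among these walls are $(j+1,j,j+1,\dots)$ and $(j-1,j,j-1,\dots)$. If $G(j)$ contains any pair of itineraries in the $N$ walls, it contains this extreme pair. By Theorem 1 and symmetry, the system is therefore complete exactly when the code

$$s_*=\ \dots,\,j,\,j+1,\,j,\,j+1,\ \mathbf j,\ j-1,\,j,\,j-1,\,j,\,\dots$$

is admissible.

*Step 2: solutions of (5) are trajectories.* Put $\psi_t=\phi_t-A_t$, so that also $\psi_{t+1}=A_t-\phi_{t+1}$. Take disks centred at $(0,0)$ and $(r,0)$. Consider the points $(\cos\psi_t,\sin\psi_t)$ for even $t$ and $(r-\cos\psi_t,\sin\psi_t)$ for odd $t$.

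The relation $r\sin A_t=S$ says that the segment from point $t$ to point $t+1$ has direction $(\pm\cos A_t,-\sin A_t)$. Its length is $r\cos A_t-C>0$. Its angles with the normals at its two ends are $\phi_t$ and $\phi_{t+1}$. So the points form a billiard trajectory between the two disks.

Since $A_t\ge0$, the angles $\psi_t$ are nonincreasing. The partial sums of $\psi_t+\psi_{t+1}=\phi_t-\phi_{t+1}$ are bounded, so $\psi_t$ decreases to $0$.

Apply this to the disks $j$ and $j-1$. If $\psi_0\le\pi/2-\pi/N$, the trajectory stays in the triangle formed by their centres and the centre of the polygon. No other disk meets this triangle. The value $\psi_0=\pi/2-\pi/N$ is the midpoint of the arc of disk $j$ in $P$.

*Step 3: the criterion.* As $\omega$ runs from $0$ to $\pi/2$, the angle $\psi_0$ runs continuously from $0$ to $\pi/2-a(r)$.

If $a(r)\le\pi/N$, some $\omega$ gives a trajectory that starts at the midpoint. Reflect it in the symmetry axis through that point and reverse time. The two pieces form an orbit with code $s_*$.

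If $a(r)>\pi/N$, take $\omega=\pi/2$. The trajectory leaves disk $j$ tangentially, at a point strictly between the midpoint and the edge leading to disk $j-1$. Join it to its mirror image by the arc through the midpoint. This gives a geodesic line that follows $s_*$ and contains an arc of a wall. By Step 3 of Theorem 1, $s_*$ is pruned.

*Step 4: the root.* The function $a(r)=\arcsin\big((1+\sin\phi_1)/r\big)$ is continuous and strictly decreasing, and it tends to $0$ as $r\to\infty$.

Define $\chi_t\in[0,\pi/2]$ by $\sin\chi_t=\max(1-t/4,0)$. At $r=2$, strict convexity of $\arcsin$ shows that the right side of (5), evaluated at $\chi$, exceeds $\chi_t$ for $t=1,2,3$. For $t\ge4$ it is at least $\chi_t=0$. These inequalities persist for $r$ slightly above $2$. For such $r$ and $\omega=\pi/2$, order preservation gives $\phi\ge\chi$, and so $a(r)\ge\arcsin(7/4r)>\pi/3$. Hence $r_N$ exists and is unique.

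Finally, $r_N\sin(\pi/N)=1+\sin\phi_1$. Here $0<\phi_1\le A_0=\pi/N$, because $\phi_1\geq A_0/2$ and $\psi_1\ge0$. This gives the stated bounds. ∎

The no-eclipse condition for this system is $r>2/\sin(\pi/N)$, asymptotically twice the true threshold. Hansen [1] identified the heteroclinic tangency for three disks, and reported the numerical thresholds $2.04821419\ldots$ for $N=3$ and $2.20469453\ldots$ for $N=4$.

## 4 Conclusions

For compact dispersing tables with bounded free flights, the itineraries of the tangent and corner orbits determine all admissible codes. A code that is not stuck in a corner fails to be admissible exactly when its geodesic in the unfolded table runs along a wall or bends at a corner. Both events are detected by comparison with a monotone front. This proves the conjecture of [1] for the disk systems studied there, including touching and overlapping disks, and extends it to tables without symmetry.

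Monotonicity also controls the approximations. Among words of length $2k$, only about $e^{hk}$ are left undecided by the fronts, and this makes both finite grammars converge exponentially when $h>0$. The exponent obtained for undercounting is $h$, up to an arbitrarily small loss. The exponent for overcounting is not explicit, and we do not claim that either is optimal.

Unbounded free flights and focusing walls are not covered. We also do not know whether the set of admissible codes of the $N$ disk system grows monotonically with $r$ below $r_N$.
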